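\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}

\title[Irreducible modules of pro-$p$-Iwahori Hecke algebras]{A short proof of the classification of irreducible modulo $p$ modules of pro-$p$-Iwahori Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

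\begin{document}
\begin{abstract}
We give a short proof of Abe's theorem, which classifies the irreducible modules of a pro-$p$-Iwahori Hecke algebra in characteristic $p$ by means of supersingular modules for Levi subgroups.
Two exact functors take the place of intertwining operators and Bernstein relations.
The proof applies to every connected reductive group and every coefficient field of characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field of residue characteristic $p$, let $G$ be the group of rational points of a connected reductive $F$-group, and let $C$ be a field of characteristic $p$.
Taking invariants under a pro-$p$-Iwahori subgroup turns a non-zero smooth $C$-representation of $G$ into a non-zero module over the \emph{pro-$p$-Iwahori Hecke algebra} $\cH$.
The irreducible $\cH$-modules are known through two theorems.
Ollivier~\cite{Oll14} and Vign\'eras~\cite{Vig17} determined the supersingular ones, and Abe~\cite{Abe19a} constructed all the others from supersingular modules for Levi subgroups.
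This paper gives a short proof of the second theorem.

Let us recall the statement.
Modules are right modules, and parabolic subgroups contain a fixed minimal one.
For a parabolic subgroup $P$, write $\cH_P$ for the pro-$p$-Iwahori Hecke algebra of its Levi part and $I_P$ for parabolic induction (Definition~\ref{defn:induction}).
An $\cH_P$-module $\sigma$ determines a parabolic subgroup $P(\sigma)\supset P$, and it has an extension $e_Q(\sigma)$ to $\cH_Q$ for each $Q$ between $P$ and $P(\sigma)$ (subsection~\ref{subsec:extension}).
A \emph{triple} $(P,\sigma,Q)$ consists of
\begin{itemize}
\item a parabolic subgroup $P$,
\item an irreducible supersingular $\cH_P$-module $\sigma$, taken up to isomorphism,
\item a parabolic subgroup $Q$ with $P\subset Q\subset P(\sigma)$.
\end{itemize}
To a triple one attaches the $\cH$-module
\begin{equation}\label{eq:I(P,sigma,Q)}
	I(P,\sigma,Q) = I_Q(e_Q(\sigma))\Big/\sum_{Q\subsetneq Q'\subset P(\sigma)}I_{Q'}(e_{Q'}(\sigma)).
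\end{equation}

\begin{thm}[{Abe \cite[Theorems~1.1 and 4.22]{Abe19a}}]\label{thm:main}
Each $I(P,\sigma,Q)$ is irreducible, and each irreducible $\cH$-module is isomorphic to $I(P,\sigma,Q)$ for exactly one triple.
\end{thm}

Abe assumes that $C$ is algebraically closed, and Henniart and Vign\'eras~\cite{HV19} deduced the general case from his by descent.
We treat all $C$ at once.

The proof in \cite{Abe19a} rests on intertwining operators between modules induced from the Bernstein subalgebra.
These are constructed and composed by means of the Bernstein relations in a generic Hecke algebra, and a deformation argument then shows that the list is complete.
We use none of this.
Take a dominant cocharacter $\lambda_P$ whose centralizer is the Levi part of $P$.
For a finite-dimensional $\cH$-module $\pi$, let $R_P(\pi)$ and $L_P(\pi)$ be the parts of $\pi$ on which the standard elements $T_{\lambda_P}$ and $T^*_{\lambda_P}$, respectively, are invertible.
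These are exact functors to $\cH_P$-modules, and both undo $I_P$.
Call $\pi$ \emph{right cuspidal} if $R_P(\pi) = 0$ for all $P\ne G$.
The proof has three steps.
\begin{enumerate}
\item If $\tau$ is an irreducible right cuspidal $\cH_Q$-module, then $I_Q(\tau)$ has a unique irreducible quotient, and every irreducible $\cH$-module arises in this way exactly once (Proposition~\ref{prop:Langlands}).
This is a formal argument in the style of the Langlands classification.
\item The irreducible right cuspidal $\cH_Q$-modules are the modules $e_Q(\sigma)$ (Proposition~\ref{prop:cuspidal}).
At this point the irreducible $\cH$-modules are already parametrized by triples.
\item The functor $L_Q$ kills no right cuspidal composition factor of $I_Q(\tau)$.
As $L_Q(I_Q(\tau)) \simeq \tau$, there is at most one such factor (Proposition~\ref{prop:multiplicity}).
Applied in each Levi subgroup, this determines all composition factors of $I_Q(e_Q(\sigma))$, and only one of them survives in \eqref{eq:I(P,sigma,Q)}.
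\end{enumerate}

Several ingredients come from earlier work.
The closest is that of He and Nie~\cite{HN15,HN17}.
Using the cocenter and minimal length elements, they show that essentially the same family of induced modules as in (1) is a basis of the Grothendieck group.
Their character computation involves the spaces $R_P(\pi)$ and a version of Proposition~\ref{prop:functors}~(3).
The functors $R_P$ and $L_P$ are the adjoints of $I_P$ found by Vign\'eras~\cite{Vig15}.
Abe~\cite{Abe19b} computed them on induced modules and, using Theorem~\ref{thm:main}, on irreducible modules; the analogue for representations of $G$, from which we take the term right cuspidal, is in \cite{AHV19}.
Thus the statements (1)--(3) can be read off from the literature once Theorem~\ref{thm:main} is known.
Our contribution is to prove them directly and to derive the theorem from them.
The search for an eigenvector in (2), and Lemma~\ref{lem:center vanishes}, adapt ideas from the classification of supersingular modules in \cite{Oll14,Vig17}, although we do not use that classification.
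The construction of $e_Q(\sigma)$ through the basis $T_w^*$ follows \cite{AHV18}.

Besides the Bruhat decomposition and basic Bruhat--Tits theory, we quote three things: the presentation of $\cH$, the facts (B1)--(B3) on its Bernstein basis and center, and the classical embedding \eqref{eq:j}.
They are the facts on which the definitions of supersingularity and of $I_P$ rest.
No result of \cite{Abe19a} is used.
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:induction} proves what we need about $I_P$, and Section~\ref{sec:classification} carries out the three steps.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}
For the facts recalled in this subsection, see \cite[Sections~3 and 4]{Vig16} or the summary in \cite[3.1]{AHV18}.
We denote algebraic groups by their groups of $F$-points.
Let $S$ be a maximal split torus, with centralizer $Z$ and normalizer $\cN$, and let $ZU$ be our minimal parabolic subgroup.
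Let $Z^0$ be the parahoric subgroup of $Z$ and $Z^1$ its pro-$p$ radical.
Put
\[
	W = \cN/Z,\qquad \tW(1) = \cN/Z^1\ \supset\ \Lambda(1) = Z/Z^1\ \supset\ Z_\kappa = Z^0/Z^1.
\]
The group $Z_\kappa$ is finite abelian of order prime to $p$.

Choosing a special point as origin, we identify the apartment of $S$ with $V = X_*(S)\otimes\R$.
Its walls are the hyperplanes $\{\alpha = k\}$ with $\alpha\in\Sigma$ and $k\in\Z$, where $\Sigma$ is a reduced root system with Weyl group $W$.
Let $\Sigma^+$ and $\Delta$ be the positive and simple roots defined by $U$, and let $U_\alpha$ be the root group of $\alpha\in\Sigma$.
The pro-$p$-Iwahori subgroup is the one attached to the alcove $\fC = \{0 < \alpha < 1\ (\alpha\in\Sigma^+)\}$.
The group $\tW(1)$ acts on $V$, and on $\Sigma$ through $W$.
An element $\lambda\in\Lambda(1)$ acts on $V$ by a translation $\nu(\lambda)$, where $\chi(\nu(t)) = -\val(\chi(t))$ for $t\in S$ and $\chi\in X^*(S)$.
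With a uniformizer $\varpi$, we embed $X_*(S)$ in $\Lambda(1)$ by $\lambda\mapsto\lambda(\varpi)^{-1}$ and write it multiplicatively.
Then $\nu$ is the identity on $X_*(S)$, and $\tW(1)$ acts on $X_*(S)$ by conjugation through $W$.
Let $X^+\subset X_*(S)$ be the set of dominant cocharacters.

For $\alpha\in\Sigma$ and $w\in\tW(1)$, we use the alcove coordinate $k_\alpha(w) = \lfloor\alpha(w\xi)\rfloor - \lfloor\alpha(\xi)\rfloor$, where $\xi\in\fC$.
Thus $k_\alpha(\lambda) = \alpha(\nu(\lambda))$ for $\lambda\in\Lambda(1)$, and
\begin{equation}\label{eq:k}
	k_{-\alpha} = -k_\alpha,\qquad k_\alpha(vw) = k_\alpha(v) + k_{v^{-1}\alpha}(w),\qquad \ell(w) = \sum_{\alpha\in\Sigma^+}\lvert k_\alpha(w)\rvert,
\end{equation}
where $\ell$ is the length.
We say that a product $vw$ is \emph{reduced} if $\ell(vw) = \ell(v) + \ell(w)$.
By \eqref{eq:k},
\begin{equation}\label{eq:reduced}
	\text{$vw$ is reduced}\iff k_\alpha(v)\,k_{v^{-1}\alpha}(w)\ge 0\text{ for all $\alpha\in\Sigma$}.
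\end{equation}

Given a wall $H = \{\alpha = k\}$, let $G'_H$ be the group generated by the elements of $U_\alpha$ and $U_{-\alpha}$ which fix $H$ pointwise.
The image of $\cN\cap G'_H$ in $\tW(1)$ is the union of a subgroup $Z_H\subset Z_\kappa$ and one further coset of $Z_H$, whose elements act as the reflection in $H$.
We call the elements $s$ of this coset \emph{admissible reflections} and write $Z_s = Z_H$.
The set of admissible reflections is stable under inversion and conjugation, and $Z_{wsw^{-1}} = wZ_sw^{-1}$.
For $u\in U_\alpha\setminus\{1\}$, the unique element $m(u)$ of $\cN\cap U_{-\alpha}uU_{-\alpha}$ maps to an admissible reflection.
These notions do not change if $G$ is replaced by a standard Levi subgroup containing $U_\alpha$.

Let $\tS_\aff$ be the set of admissible reflections in the walls of $\fC$.
For $s\in\tS_\aff$, let $\alpha_s\in\Sigma$ be the linear part of the affine root which vanishes on the wall of $s$ and is positive on $\fC$.
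A \emph{component} of $\Delta$ is a connected component of its Dynkin diagram.
We say that $s$ \emph{belongs} to a union of components if $\alpha_s$ lies in its span.

Choose admissible reflections $n_\alpha$ in the walls $\{\alpha = 0\}$, $\alpha\in\Delta$, which satisfy the braid relations \cite[Proposition~3.4]{Vig16}.
They give a lift $n_a$ of each $a\in W$.
Call $w\in\tW(1)$ \emph{dominant} if $w\fC$ lies in the dominant Weyl chamber, that is, if $k_\alpha(w)\ge 0$ for all $\alpha\in\Sigma^+$.
Every $w\in\tW(1)$ can be written as
\begin{equation}\label{eq:dominant part}
	w = n_aw'\qquad(a\in W,\ \text{$w'$ dominant}).
\end{equation}
This product is reduced, because $k_{a\alpha}(n_a)\ge 0$ for $\alpha\in\Sigma^+$.

The algebra $\cH$ has a basis $\{T_w\}_{w\in\tW(1)}$.
It is defined by $T_1 = 1$ and the relations
\[
	T_vT_w = T_{vw}\quad(\text{$vw$ reduced}),\qquad T_s^2 = c_sT_s\quad(s\in\tS_\aff),
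\]
where $c_s = -(\#Z_s)^{-1}\sum_{t\in Z_s}T_t$ for an admissible reflection $s$.
The elements $-c_s$ are commuting idempotents, and $T_wc_s = c_{wsw^{-1}}T_w$.
There is a second basis $\{T_w^*\}$ such that $\iota\colon T_w\mapsto(-1)^{\ell(w)}T_w^*$ is an automorphism of $\cH$, with $T_w^* = T_w$ if $\ell(w) = 0$ and $T_s^* = T_s - c_s$ for $s\in\tS_\aff$.
So $\cH$ is also defined by the braid relations for the $T_w^*$ and the quadratic relations $(T_s^*)^2 = -c_sT_s^*$.

For $s\in\tS_\aff$ we have $T_wT_s = T_{ws}$ if $\ell(ws) > \ell(w)$.
Otherwise $T_wT_s = T_wc_s$, that is, $T_wT_s^* = 0$.
The same holds on the left, and it follows that
\begin{equation}\label{eq:ideals}
	T_v\cH = \bigoplus_{w:\ \text{$vw$ reduced}}CT_{vw},\qquad \cH T_v = \bigoplus_{w:\ \text{$wv$ reduced}}CT_{wv}.
\end{equation}

\subsection{Generators of $\tW_\aff(1)$}
Let $G'$ be the group generated by all root groups, and $G'_\alpha$ the group generated by $U_\alpha$ and $U_{-\alpha}$.
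Denote by $\tW_\aff(1)$ and $\Lambda'_\alpha(1)$ the images in $\tW(1)$ of $\cN\cap G'$ and $Z\cap G'_\alpha$.
The following lemma is standard; compare \cite[II.6 and IV.24]{AHHV17}.

\begin{lem}\label{lem:generators}
The group $\tW_\aff(1)$ is generated by $\tS_\aff$, and $\tW_\aff(1)\cap\Lambda(1)$ is generated by the groups $\Lambda'_\alpha(1)$, $\alpha\in\Delta$.
\end{lem}
\begin{proof}
Let $\cN'\subset\cN\cap G'$ be generated by the elements $m(u)$ with $u\in U_\alpha\setminus\{1\}$ and $\alpha\in\Delta$.
Let $m$ be such an element or its inverse, and let $n\in\cN'$.
Then $mUn\subset UmU_\alpha n$.
For $u\in U_\alpha$, the element $mun$ lies in $mnU$ if $u = 1$ or $n^{-1}\alpha > 0$.
Otherwise it lies in $mU_{-\alpha}m(u)U_{-\alpha}n\subset Um\,m(u)\,nU$.
Hence $U\cN'U$ is stable under left multiplication by $U$ and $\cN'$, which generate $G'$.
Since $UnU\cap\cN = \{n\}$ for $n\in\cN$, we get $\cN\cap G' = \cN'$.

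The subgroup generated by $\tS_\aff$ can move any wall to a wall of $\fC$.
So it contains all admissible reflections, and in particular the images of the $m(u)$.
This proves the first assertion.

Let $\Lambda''$ be generated by the $\Lambda'_\alpha(1)$, $\alpha\in\Delta$.
The image of $m(u)$ lies in $\Lambda'_\alpha(1)n_\alpha$ for $u\in U_\alpha\setminus\{1\}$, so $\tW_\aff(1)$ is generated by $\Lambda''$ and the $n_\alpha$.
As $Z$ normalizes $G'_\alpha$, we have $n_\alpha\lambda n_\alpha^{-1}\lambda^{-1}\in\Lambda'_\alpha(1)$ for all $\lambda\in\Lambda(1)$.
Hence $\Lambda''$ is normal in $\tW_\aff(1)$.
Modulo $\Lambda''$ the $n_\alpha$ satisfy the Coxeter relations of $W$, so $\tW_\aff(1)/\Lambda''\to W$ is injective.
\end{proof}

\subsection{Bernstein basis and the center}
Each open Weyl chamber $o\subset V$ gives a basis $\{E_o(w)\}_{w\in\tW(1)}$ of $\cH$.
We need the following facts.
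The first two are in \cite[Section~5]{Vig16}, and the third is in \cite{Vig14}; see also \cite[Section~5]{Vig17}.
\begin{enumerate}
\item[(B1)] For $s\in\tS_\aff$, the element $E_o(s)$ is $T_s$ if $\alpha_s < 0$ on $o$, and $T_s^*$ if $\alpha_s > 0$ on $o$.
For $\lambda\in\Lambda(1)$, the element $E_o(\lambda)$ is $T_\lambda$ if $\nu(\lambda)\in\overline{o}$, and $T_\lambda^*$ if $-\nu(\lambda)\in\overline{o}$.
\item[(B2)] The product $E_o(v)E_{v^{-1}o}(w)$ is $E_o(vw)$ if $vw$ is reduced, and $0$ otherwise.
Here $v$ acts on Weyl chambers through $W$.
\item[(B3)] For a conjugacy class $\cO$ of $\tW(1)$ contained in $\Lambda(1)$, the element $z_\cO = \sum_{\lambda\in\cO}E_o(\lambda)$ is central and independent of $o$.
The center of $\cH$ is a finitely generated $C$-algebra, over which $\cH$ is a finite module.
\end{enumerate}
By the last statement, irreducible modules are finite-dimensional.
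From now on, the modules denoted by $\pi$, $\sigma$ and $\tau$ are finite-dimensional.

\begin{defn}
An irreducible $\cH$-module is \emph{supersingular} if it is killed by $z_\cO$ whenever the elements of $\cO$ have positive length.
\end{defn}
Since the $z_\cO$ are central, it is equivalent to ask that a power of the ideal they generate kills the module.

For $\lambda\in X^+$ write $z_\lambda = z_\cO$, where $\cO$ is the $W$-orbit of $\lambda$.
Distinct elements of $\cO$ do not lie in a common closed chamber, so their product is not reduced.
Hence $z_\lambda E_o(\lambda) = E_o(\lambda)^2$ for every $o$, and in particular
\begin{equation}\label{eq:z T}
	z_\lambda T_\lambda = T_\lambda^2,\qquad z_\lambda T_\lambda^* = (T_\lambda^*)^2.
\end{equation}
So $T_\lambda$ and $T_\lambda^*$ are nilpotent on a supersingular module if $\ell(\lambda) > 0$.

\begin{lem}\label{lem:center vanishes}
Let $\Delta_1$ be a union of components of $\Delta$, and $x$ a vector in an $\cH$-module.
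Assume that each $s\in\tS_\aff$ belonging to $\Delta_1$ satisfies $xT_s = 0$ or $xT_s^* = 0$, and that in each component of $\Delta_1$ each of the two equations holds for at least one $s$.
Then $xz_\cO = 0$ unless $\nu(\cO)$ is orthogonal to $\Delta_1$.
\end{lem}
\begin{proof}
The two equations depend only on the wall of $s$.
A component of $\Delta_1$ contributes at least two walls of $\fC$.
So we can split these walls into two non-empty sets, with $xT_s = 0$ on the first and $xT_s^* = 0$ on the second.
Up to a scalar, the corresponding roots $\alpha_s$ satisfy a single linear relation, and its coefficients are positive.
Hence there is a Weyl chamber $o$ on which, in every component of $\Delta_1$, the roots of the first set are negative and those of the second are positive.
By (B1), $xE_o(s) = 0$ for all $s$ belonging to $\Delta_1$.

If $\nu(\cO)$ is not orthogonal to $\Delta_1$, then no $\nu(\lambda)$ with $\lambda\in\cO$ is.
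Each $\lambda\in\cO$ is therefore a reduced product $sw$ with $s$ belonging to $\Delta_1$, and $xE_o(\lambda) = 0$ by (B2).
\end{proof}

\section{Parabolic induction}\label{sec:induction}
\subsection{Definition}
Let $P$ be a parabolic subgroup and $M_P\supset Z$ its Levi part.
The objects attached to $M_P$ are written $\Delta_P$, $\Sigma_P$, $W_P$, $\tW_P(1)$, $\fC_P$, $\cH_P$, $T_w^P$ and $T_w^{P*}$.
The set $\Sigma^P = \Sigma^+\setminus\Sigma_P$ is stable under $W_P$.
For every $w\in\tW(1)$ put $\ell_P(w) = \sum_{\alpha\in\Sigma_P^+}\lvert k_\alpha(w)\rvert$; on $\tW_P(1)$ this is the length function of $M_P$.
We denote by $\lambda_P$ any element of $X^+$ with $\{\alpha\in\Delta\mid\alpha(\lambda_P) = 0\} = \Delta_P$.
It is central in $\tW_P(1)$ and $\ell_P(\lambda_P) = 0$.

An element $m\in\tW_P(1)$ is \emph{$P$-negative} if $k_\alpha(m)\ge 0$ for all $\alpha\in\Sigma^P$.
Let $\cH_P^-$ and $\cH_P^{-*}$ be the spans of the $T_m^P$ and of the $T_m^{P*}$, respectively, with $m$ $P$-negative.
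(They coincide, but we do not need this.)
It is a classical fact that $\cH_P^-$ is a subalgebra of $\cH_P$ and that
\begin{equation}\label{eq:j}
	j_P\colon\cH_P^-\to\cH,\qquad T_m^P\mapsto T_m
\end{equation}
is an algebra homomorphism; see \cite[Section~6]{BK98}, \cite[II.5]{Vig98} or \cite[Theorem~1.4]{Vig15}.
The character $(-1)^\ell$ is $-1$ on all reflections, so $\iota_P\colon T_m^P\mapsto(-1)^{\ell(m)}T_m^{P*}$ is an automorphism of $\cH_P$.
Hence $\cH_P^{-*}$ is also a subalgebra, and $j_P^* = \iota j_P\iota_P^{-1}\colon T_m^{P*}\mapsto T_m^*$ is an algebra homomorphism on it.
We let $\cH_P^-$ act on $\cH$-modules through $j_P$, and $\cH_P^{-*}$ through $j_P^*$.

For $m\in\tW_P(1)$, the element $\lambda_P^nm$ is $P$-negative for large $n$.
So $\cH_P$ is obtained from either subalgebra by inverting the central element $T^P_{\lambda_P} = T^{P*}_{\lambda_P}$.

\begin{defn}\label{defn:induction}
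For an $\cH_P$-module $\sigma$, put $I_P(\sigma) = \Hom_{\cH_P^{-*}}(\cH,\sigma)$.
This is the space of linear maps $\varphi\colon\cH\to\sigma$ such that $\varphi(hT_m^*) = \varphi(h)T_m^{P*}$ for all $P$-negative $m$, with the action $(\varphi h)(h') = \varphi(hh')$.
\end{defn}

\subsection{Description by a tensor product}
Results of the following kind are in \cite[Proposition~4.15]{Abe19a} and \cite{Vig15,Abe19b}, and the freeness used in the proof goes back to \cite{Oll10}.
We give a direct argument.

\begin{prop}\label{prop:tensor}
There is a natural isomorphism $\Phi\colon\sigma\otimes_{\cH_P^-}\cH\to I_P(\sigma)$ such that $\Phi(x\otimes 1)(1) = x$.
\end{prop}
\begin{proof}
Write $\lambda = \lambda_P$ and $\theta = T_\lambda^P$.
Call $w\in\tW(1)$ \emph{high} if $k_\alpha(w)\ge 0$ for all $\alpha\in\Sigma^P$.
Let $D$ be the set of $d\in\tW(1)$ with $\ell_P(d) = 0$, that is, with $d\fC\subset\fC_P$.
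By \eqref{eq:reduced}, for $P$-negative $m$ and high $w$,
\begin{equation}\label{eq:high}
	\text{$mw$ is reduced and high if $m\in D$ or $w\in D$.}
\end{equation}

The bimodule $\mathcal{X} = \cH_P\otimes_{\cH_P^-}\cH$ is obtained from $\cH$ by inverting left multiplication by $T_\lambda$.
For $w\in\tW(1)$ put $[w] = \theta^{-n}\otimes T_{\lambda^nw}$, where $n$ is any integer such that $\lambda^nw$ is high.
By \eqref{eq:high} this does not depend on $n$.
The span of the $T_w$ with $w$ high contains $T_\lambda\cH$ by \eqref{eq:ideals}, and $T_\lambda$ acts injectively on it by \eqref{eq:high}.
Hence the $[w]$ form a basis of $\mathcal{X}$.
Moreover \eqref{eq:high} gives $T_m^P[d] = [md]$ for all $m\in\tW_P(1)$ and $d\in D$.
Each coset $\tW_P(1)w$ meets $D$.
So $\mathcal{X}$ is a free left $\cH_P$-module of rank $[W:W_P]$, and
\[
	Y := \sigma\otimes_{\cH_P^-}\cH = \sigma\otimes_{\cH_P}\mathcal{X} = \bigoplus_d\sigma\otimes[d],
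\]
with one summand for each coset $\tW_P(1)d$, $d\in D$.

The same argument applies on the other side, with $T^*$ in place of $T$, with $D^{-1}$ in place of $D$, and with the condition $k_{w\alpha}(w)\ge 0$ $(\alpha\in\Sigma^P)$ in place of ``high''.
It shows that $\cH\otimes_{\cH_P^{-*}}\cH_P$ is a free right $\cH_P$-module of rank $[W:W_P]$.
Hence $\dim I_P(\sigma) = \dim Y$.

For $y\in Y$ and any $d\in D$, write the component of $y$ in $\sigma\otimes[d]$ as $y_d\otimes[d]$.
\begin{claim}
Let $dw = md'$ with $d,d'\in D$ and $m\in\tW_P(1)$.
If $k_{d^{-1}\alpha}(w)\ge 0$ for all $\alpha\in\Sigma^P$, then $(yT_w^*)_{d'} = y_dT_m^{P*}$.
\end{claim}
We use induction on $\ell(w)$.
If $\ell(w) = 0$, then $\ell_P(m) = 0$ and $[v]T_w = [vw]$ for all $v$, which gives the claim.
Otherwise write $w$ as a reduced product $sw_1$ with $s\in\tS_\aff$.
By \eqref{eq:k} and \eqref{eq:reduced},
\[
	k_{d^{-1}\alpha}(s)\ge 0,\qquad k_{(ds)^{-1}\alpha}(w_1)\ge 0\qquad(\alpha\in\Sigma^P).
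\]
The first inequality gives $[d]T_s = [ds]$.
For any $v$, the element $[v]T_s^*$ lies in the span of $[vs]$ and the $[vt]$, $t\in Z_\kappa$.
So the components of $yT_s^*$ at the cosets of $d$ and $ds$ depend only on the components of $y$ at these cosets.
Let $H$ be the wall between $d\fC$ and $ds\fC$.

Suppose that $H$ is not a wall for $M_P$.
Then $ds\in D$, and the cosets of $d$ and $ds$ are distinct.
We have $[d]T_s^* = [ds] - [d]c_s$ and $[ds]T_s^* = [d]T_sT_s^* = 0$.
Hence $(yT_s^*)_{ds} = y_d$, and we conclude by applying the inductive hypothesis to $(ds)w_1 = md'$.

Suppose that $H$ is a wall for $M_P$.
Then it is a wall of $\fC_P$, and $s' = dsd^{-1}\in\tW_P(1)$ is an admissible reflection in it.
We have $[d]T_s^* = T_{s'}^{P*}[d]$, hence $(yT_s^*)_d = y_dT_{s'}^{P*}$.
The wall $H$ separates $d\fC\subset\fC_P$ from $dw\fC\subset m\fC_P$, so $T_m^{P*} = T_{s'}^{P*}T_{s'^{-1}m}^{P*}$.
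Since $(ds)^{-1}\Sigma^P = d^{-1}\Sigma^P$, the inductive hypothesis applies to $dw_1 = (s'^{-1}m)d'$.
This proves the claim.

The case $d = d' = 1$ shows that $y\mapsto y_1$ is $\cH_P^{-*}$-linear.
So $\Phi(y)(h) = (yh)_1$ defines a homomorphism $\Phi\colon Y\to I_P(\sigma)$.
For $d\in D$ and large $n$, the claim with $w = d^{-1}\lambda^n$ gives $\Phi(y)(T_w^*) = y_d\theta^n$.
Thus $\Phi$ is injective, and it is bijective by dimension.
\end{proof}

We identify $I_P(\sigma)$ with $\sigma\otimes_{\cH_P^-}\cH$.
By \eqref{eq:z T} we have $(x\otimes h)z_{\lambda_P} = xT^P_{\lambda_P}\otimes h$, so
\begin{equation}\label{eq:z invertible}
	\text{$z_{\lambda_P}$ is invertible on $I_P(\sigma)$.}
\end{equation}

\subsection{Two exact functors}
For an $\cH$-module $\pi$ and large $n$, put
\[
	R_P(\pi) = \pi T_{\lambda_P}^n,\qquad L_P(\pi) = \pi(T_{\lambda_P}^*)^n.
\]
These are the invertible parts in the Fitting decompositions of $\pi$ under $T_{\lambda_P}$ and $T_{\lambda_P}^*$.
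So they are exact in $\pi$, and the actions of $\cH_P^-$ on $R_P(\pi)$ and of $\cH_P^{-*}$ on $L_P(\pi)$ extend uniquely to $\cH_P$.
They do not depend on the choice of $\lambda_P$, since any choice divides a power of any other in $X^+$.
For $P\subset Q$, we write $I_P^Q$ and $R_P^Q$ for the functors attached to the parabolic subgroup $P\cap M_Q$ of $M_Q$.

\begin{defn}
An $\cH$-module $\pi$ is \emph{right cuspidal} if $R_P(\pi) = 0$ for all $P\ne G$.
Equivalently, $T_\lambda$ is nilpotent on $\pi$ for every $\lambda\in X^+$ with $\ell(\lambda) > 0$.
\end{defn}

The next lemma plays the role of a Mackey formula.

\begin{lem}\label{lem:Mackey}
For any parabolic subgroups $P$ and $Q$, we have $T_{\lambda_P}\cH T_{\lambda_Q}\subset j_P(\cH_P^-)\,j_Q(\cH_Q^-)$.
\end{lem}
\begin{proof}
By \eqref{eq:ideals} and \eqref{eq:reduced}, the space $T_{\lambda_P}\cH\cap\cH T_{\lambda_Q}$ is spanned by elements $T_w$ such that $k_\beta(w) > 0$ for all $\beta\in\Sigma^P\cup w\Sigma^Q$.
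Write $w = n_aw'$ as in \eqref{eq:dominant part}.
If $k_\beta(w) > 0$, then $\beta$ is positive on $w\fC$, so $a^{-1}\beta\in\Sigma^+$.
Hence $a^{-1}\Sigma^P\subset\Sigma^+$ and $w'\Sigma^Q\subset\Sigma^+$, which means that $a\in W_P$ and $w'\in\tW_Q(1)$.
Thus $T_w = T_{n_a}T_{w'}$, where $n_a$ is $P$-negative and $w'$ is $Q$-negative.
\end{proof}

\begin{prop}\label{prop:functors}
Let $\sigma$ be an $\cH_P$-module.
\begin{enumerate}
\item The functor $R_P$ is right adjoint to $I_P$.
For $P\subset Q$ we have $R_P = R_P^QR_Q$ and $I_P\simeq I_QI_P^Q$.
\item We have $R_P(I_P(\sigma)) = \sigma\otimes 1\simeq\sigma$ and $L_P(I_P(\sigma))\simeq\sigma$.
\item If $\sigma$ is right cuspidal and $R_Q(I_P(\sigma))\ne 0$, then $Q\supset P$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $\Hom_\cH(I_P(\sigma),\pi) = \Hom_{\cH_P^-}(\sigma,\pi) = \Hom_{\cH_P}(\sigma,R_P(\pi))$.
If $P\subset Q$, then $\lambda_Q\lambda_P$ is a possible choice of $\lambda_P$.
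So $R_P(\pi)$ and $R_P^Q(R_Q(\pi))$ are the same subspace of $\pi$.
On both, $T_m^P$ acts as $T_m$ for $P$-negative $m$, so they are the same module.
The transitivity of $I_P$ follows by adjunction.

(2), (3) The element $T_{\lambda_P}$ is bijective on $\sigma\otimes 1\simeq\sigma$, so $I_P(\sigma) = (\sigma\otimes 1)T_{\lambda_P}\cH$.
The element $\lambda_Q$ is $P$-negative, and $T_{\lambda_Q}$ commutes with $j_Q(\cH_Q^-)$.
Therefore Lemma~\ref{lem:Mackey} gives
\[
	I_P(\sigma)T_{\lambda_Q}^{n+1}\subset\bigl(\sigma(T_{\lambda_Q}^P)^n\otimes 1\bigr)\,j_Q(\cH_Q^-).
\]
For $Q = P$ we get $R_P(I_P(\sigma)) = \sigma\otimes 1$.
If $Q\not\supset P$, then $\ell_P(\lambda_Q) > 0$, and we get (3).

It remains to compute $L_P(I_P(\sigma))$.
The map $\varphi\mapsto\varphi(1)$ from $I_P(\sigma)$ to $\sigma$ is $\cH_P^{-*}$-linear and surjective, so it suffices to show that $T^*_{\lambda_P}$ kills its kernel.
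Applying $\iota$ to Lemma~\ref{lem:Mackey} gives $T_{\lambda_P}^*\cH T_{\lambda_P}^*\subset j_P^*(\cH_P^{-*})$.
Hence $\varphi(1) = 0$ implies $(\varphi T_{\lambda_P}^*)(h)\,T^P_{\lambda_P} = \varphi(T_{\lambda_P}^*hT_{\lambda_P}^*) = 0$ for all $h\in\cH$.
\end{proof}

\section{Classification theorem}\label{sec:classification}
\subsection{Reduction to right cuspidal modules}
\begin{prop}\label{prop:Langlands}
Let $\tau$ be an irreducible right cuspidal $\cH_Q$-module.
Then $I_Q(\tau)$ has a unique irreducible quotient $J(Q,\tau)$, and $R_Q(J(Q,\tau))\simeq\tau$.
Every irreducible $\cH$-module is isomorphic to some $J(Q,\tau)$, and it determines $Q$ and the isomorphism class of $\tau$.
\end{prop}
\begin{proof}
The subspace $R_Q(I_Q(\tau)) = \tau\otimes 1$ is irreducible over $\cH_Q$ and generates $I_Q(\tau)$.
So a submodule is proper if and only if $T_{\lambda_Q}$ is nilpotent on it.
Hence there is a largest proper submodule, and $R_Q$ kills it.
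This proves the first assertion.
By Proposition~\ref{prop:functors}~(3), $Q$ is the smallest parabolic subgroup $Q'$ with $R_{Q'}(J(Q,\tau))\ne 0$.
So $J(Q,\tau)$ determines $Q$, and then $\tau$.

Given an irreducible $\pi$, choose $Q$ minimal with $R_Q(\pi)\ne 0$ and an irreducible submodule $\tau\subset R_Q(\pi)$.
By Proposition~\ref{prop:functors}~(1), $\tau$ is right cuspidal and there is a non-zero homomorphism $I_Q(\tau)\to\pi$.
\end{proof}

\subsection{Extension of a module}\label{subsec:extension}
Suppose that $\Delta$ is the disjoint union of orthogonal subsets $\Delta_1 = \Delta_P$ and $\Delta_2$.
Accordingly $\tS_\aff = \tS_1\amalg\tS_2$ and $\ell = \ell_1 + \ell_2$, where $\ell_1 = \ell_P$.
Both $\ell_i$ are subadditive by \eqref{eq:k}, and $\tS_1$ is the set $\tS_\aff$ for $M_P$.

Let $\Gamma$ be the group $\tW_\aff(1)$ for the Levi subgroup with simple roots $\Delta_2$.
It is normal in $\tW(1)$, because $W$ preserves the span of $\Delta_2$, and we have $\tW(1) = \tW_P(1)\Gamma$.
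By Lemma~\ref{lem:generators}, $\Gamma$ is generated by $\tS_2$, and $\tW_P(1)\cap\Gamma = \Lambda(1)\cap\Gamma$ is generated by the $\Lambda'_\alpha(1)$, $\alpha\in\Delta_2$.
The group $\Gamma$ acts on $V$ as the affine Weyl group of $\Delta_2$.
So $\ell_1$ is constant on each coset of $\Gamma$, and each coset has an element with $\ell_2 = 0$.

\begin{prop}\label{prop:extension}
\begin{enumerate}
\item Let $\sigma$ be an $\cH_P$-module on which $T_\lambda^P$ is the identity for all $\lambda\in\Lambda'_\alpha(1)$, $\alpha\in\Delta_2$.
Then the formula
\begin{equation}\label{eq:extension}
	xT_{m\gamma}^* = xT_m^{P*}\qquad(x\in\sigma,\ m\in\tW_P(1),\ \gamma\in\Gamma)
\end{equation}
defines an $\cH$-module $e(\sigma)$, on which $T_s = 0$ for $s\in\tS_2$.
\item Let $\pi$ be an $\cH$-module generated by a vector which is fixed by $T_s^*$ for all $s\in\tS_2$.
Then $\pi = e(\sigma)$ for some $\sigma$ as in \textup{(1)}.
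\end{enumerate}
\end{prop}
\begin{proof}
(1) The elements of $\tW_P(1)\cap\Gamma$ have $\ell_P = 0$ and act trivially on $\sigma$, so \eqref{eq:extension} is well defined.
The braid relations hold because $\ell_1$ is additive on reduced products and constant on cosets.
The quadratic relations for $s\in\tS_1$ are those of $\cH_P$.
For $s\in\tS_2$ we have $s\in\Gamma$ and $Z_s\subset\Gamma$.
So $T_s^*$ acts as $1$ and $c_s$ as $-1$, which gives the quadratic relation and $T_s = 0$.

(2) Let $y$ be any vector fixed by all $T_s^*$, $s\in\tS_2$.
For $w\in\tW(1)$ and $s\in\tS_2$, one of the products $s\cdot w$ and $s^{-1}\cdot sw$ is reduced, so $yT_{sw}^* = yT_w^*$.
Hence $yT_w^*$ depends only on the coset $\Gamma w = w\Gamma$.
If we choose $w$ in its coset with $\ell_2(w) = 0$, then $ws$ is reduced, and $yT_w^*T_s^* = yT_{ws}^* = yT_w^*$.
So the vectors $y$ form a submodule, which must be $\pi$.
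Thus the action of $T_w^*$ on $\pi$ depends only on $w\Gamma$.

Now let $T_m^{P*}$ act on $\pi$ as $T_m^*$, for $m\in\tW_P(1)$.
The quadratic relations of $\cH_P$ hold.
So do the braid relations: a product on which $\ell_1$ is additive becomes reduced when each factor is replaced by an element of its coset with $\ell_2 = 0$.
This defines the required $\sigma$.
\end{proof}

\begin{rem}
In \cite[Proposition~4.16]{Abe19a} the extension is specified by three conditions: it agrees with $\sigma$ on $\cH_P^{-*}$, the $T_s$ with $s\in\tS_2$ act as zero, and $\Gamma\cap Z_\kappa$ acts trivially.
Our $e(\sigma)$ satisfies them, and by (2) it is the only module that does.
\end{rem}

Now let $P$ be arbitrary.
For an $\cH_P$-module $\sigma$, let $P(\sigma)$ be the parabolic subgroup whose set of simple roots is
\[
	\Delta_P\cup\{\alpha\in\Delta\mid\text{$\alpha$ is orthogonal to $\Delta_P$, and $T_\lambda^P = 1$ on $\sigma$ for all $\lambda\in\Lambda'_\alpha(1)$}\}.
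\]
For $P\subset Q\subset P(\sigma)$, Proposition~\ref{prop:extension} applied to $M_Q$ gives an $\cH_Q$-module $e_Q(\sigma)$.
If $Q\subset Q'\subset P(\sigma)$, then \eqref{eq:extension} shows that
\begin{equation}\label{eq:compatible}
	\text{$T_w^{Q'*}$ acts on $e_{Q'}(\sigma)$ as $T_w^{Q*}$ acts on $e_Q(\sigma)$}\qquad(w\in\tW_Q(1)).
\end{equation}
Since $Q$-negative elements are $Q'$-negative, we have $I_{Q'}(e_{Q'}(\sigma))\subset I_Q(e_Q(\sigma))$ as spaces of maps $\cH\to\sigma$.
These are the inclusions used in \eqref{eq:I(P,sigma,Q)}.

\subsection{Right cuspidal modules}
\begin{prop}\label{prop:cuspidal}
The map $(P,\sigma,G)\mapsto e_G(\sigma)$ is a bijection from the triples with last entry $G$ to the isomorphism classes of irreducible right cuspidal $\cH$-modules.
Moreover $z_{\lambda_Q}$ kills $e_G(\sigma)$ unless $Q\supset P$.
\end{prop}
\begin{proof}
Let $(P,\sigma,G)$ be a triple.
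By \eqref{eq:extension}, $e_G(\sigma)$ is irreducible.
Let $\lambda\in X^+$ have length $r > 0$, and write $\lambda = s_1\dotsm s_r\omega$ with $s_i\in\tS_\aff$ and $\ell(\omega) = 0$.
If some $s_i$ lies in $\tS_2$, then $T_\lambda$ acts as zero.
Otherwise this is a reduced expression in $\tW_P(1)$.
Then $T_\lambda$ acts as $T_\lambda^P$, which is nilpotent on $\sigma$ by \eqref{eq:z T}.
Hence $e_G(\sigma)$ is right cuspidal.

For $\lambda\in X^+$, the element $T_\lambda^*$ acts on $e_G(\sigma)$ as $T_\lambda^{P*}$.
This is invertible if $\lambda$ is orthogonal to $\Delta_P$, and nilpotent otherwise by \eqref{eq:z T}.
So $e_G(\sigma)$ determines $P$, and then $\sigma$ by \eqref{eq:extension}.
Thus the map is injective.

Let $\pi$ be irreducible and right cuspidal.
We first show that $\pi T_w = 0$ if $\ell(w)$ is large.
For each $\alpha\in\Delta$ choose $\lambda_\alpha\in X^+$, orthogonal to $\Delta\setminus\{\alpha\}$, such that $\pi T_{\lambda_\alpha} = 0$.
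By \eqref{eq:dominant part} we may assume that $w$ is dominant.
If $\ell(w)$ is large, then $k_\alpha(w)\ge\alpha(\lambda_\alpha)$ for some $\alpha\in\Delta$.
Then $\lambda_\alpha^{-1}w$ is dominant, so $T_w = T_{\lambda_\alpha}T_{\lambda_\alpha^{-1}w}$ kills $\pi$.

Let $x_0\in\pi$ be a common eigenvector of the commuting idempotents $-c_s$, where $s$ runs over all admissible reflections.
Choose $w$ of maximal length such that $x = x_0T_w\ne 0$.
Then $x$ is again a common eigenvector, so $xc_s\in\{0,-x\}$.
For $s\in\tS_\aff$ we have $xT_s = 0$ if $\ell(ws) > \ell(w)$, by maximality, and $xT_s^* = 0$ otherwise.
Therefore
\[
	(xT_s,\,xT_s^*)\in\{(0,0),\ (0,x),\ (-x,0)\}\qquad(s\in\tS_\aff).
\]
Let $\Delta_2$ be the union of the components in which this pair is always $(0,x)$, and put $\Delta_1 = \Delta_P = \Delta\setminus\Delta_2$.
By Proposition~\ref{prop:extension}~(2), we have $\pi = e_G(\sigma)$ for an $\cH_P$-module $\sigma$ with $P(\sigma) = G$, and $\sigma$ is irreducible by \eqref{eq:extension}.

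In each component of $\Delta_1$ some $s$ satisfies $xT_s^* = 0$, by the definition of $\Delta_2$.
Also some $s$ satisfies $xT_s = 0$, since otherwise $xT_v = \pm x$ for elements $v$ of arbitrarily large length.
So $x$ satisfies the hypothesis of Lemma~\ref{lem:center vanishes}, both as a vector of the $\cH_P$-module $\sigma$ and as a vector of the $\cH$-module $\pi$.
It generates both modules.
The lemma for $M_P$ shows that $\sigma$ is supersingular, so our map is surjective.
The lemma for $G$ shows that $z_{\lambda_Q}$ kills $\pi$ unless $\lambda_Q$ is orthogonal to $\Delta_P$, that is, unless $Q\supset P$.
\end{proof}

\begin{prop}\label{prop:multiplicity}
Let $(P,\sigma,G)$ be a triple and $\tau$ an irreducible $\cH_Q$-module.
If $e_G(\sigma)$ is a composition factor of $I_Q(\tau)$, then its multiplicity is one, $P\subset Q$ and $\tau\simeq e_Q(\sigma)$.
\end{prop}
\begin{proof}
By \eqref{eq:z invertible}, $z_{\lambda_Q}$ is invertible on $e_G(\sigma)$.
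So $P\subset Q$ by Proposition~\ref{prop:cuspidal}.
Now \eqref{eq:compatible} shows that $T_{\lambda_Q}^*$ is invertible on $e_G(\sigma)$ and that $L_Q(e_G(\sigma)) = e_Q(\sigma)$.
Since $L_Q$ is exact and $L_Q(I_Q(\tau))\simeq\tau$ is irreducible, the proposition follows.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a triple $(P,\sigma,Q)$ put $J(P,\sigma,Q) = J(Q,e_Q(\sigma))$.
By Proposition~\ref{prop:Langlands}, and Proposition~\ref{prop:cuspidal} applied to each $M_Q$, this gives a bijection from triples to isomorphism classes of irreducible $\cH$-modules.
It remains to show that $I(P,\sigma,Q)\simeq J(P,\sigma,Q)$.

Suppose that $J(P',\sigma',Q')$ occurs in $I_Q(e_Q(\sigma))$ with multiplicity $n\ge 1$.
The exact functor $R_{Q'}$ sends it to $e_{Q'}(\sigma')\ne 0$.
By Proposition~\ref{prop:functors}, we have $Q'\supset Q$, and $e_{Q'}(\sigma')$ occurs at least $n$ times in
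\[
	R_{Q'}(I_Q(e_Q(\sigma)))\simeq R_{Q'}\bigl(I_{Q'}(I_Q^{Q'}(e_Q(\sigma)))\bigr)\simeq I_Q^{Q'}(e_Q(\sigma)).
\]
Proposition~\ref{prop:multiplicity} for $M_{Q'}$ gives $n = 1$, $P'\subset Q$ and $e_Q(\sigma')\simeq e_Q(\sigma)$.
By Proposition~\ref{prop:cuspidal} for $M_Q$, we get $P' = P$ and $\sigma'\simeq\sigma$.
Conversely, for $Q\subset Q'\subset P(\sigma)$ the module $J(P,\sigma,Q')$ is a quotient of the submodule $I_{Q'}(e_{Q'}(\sigma))$.
Hence the composition factors of $I_Q(e_Q(\sigma))$ are exactly
\begin{equation}\label{eq:factors}
	J(P,\sigma,Q')\qquad(Q\subset Q'\subset P(\sigma)),
\end{equation}
each with multiplicity one.

Applying this to each $Q'\supsetneq Q$, we see that the sum in \eqref{eq:I(P,sigma,Q)} has all the composition factors \eqref{eq:factors} except $J(P,\sigma,Q)$.
Therefore $I(P,\sigma,Q)\simeq J(P,\sigma,Q)$.
\end{proof}

We also recover the two corollaries of the theorem given in \cite{Abe19a}.
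An irreducible $\cH$-module is called \emph{supercuspidal} if it is not a subquotient of any $I_Q(\tau)$ with $Q\ne G$ and $\tau$ irreducible.

\begin{cor}
Let $\sigma$ be an irreducible supersingular $\cH_P$-module.
\begin{enumerate}
\item The composition factors of $I_P(\sigma)$ are the modules $I(P,\sigma,Q)$ with $P\subset Q\subset P(\sigma)$, each occurring once.
\item The module $I(P,\sigma,Q)$ is supersingular if and only if it is supercuspidal, and this holds if and only if $P = G$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is \eqref{eq:factors} for $Q = P$.
A supersingular module is supercuspidal by \eqref{eq:z invertible}.
If $I(P,\sigma,Q)$ is supercuspidal, then $P = G$ by (1).
Finally, $I(G,\sigma,G) = \sigma$ is supersingular.
\end{proof}

\end{document}
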